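\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Largest sections of the cross-polytope through the centre of a facet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cross-polytope, sections, volume}

\begin{document}

\begin{abstract}
We determine, in every dimension $n$, the largest central hyperplane sections of the cross-polytope that contain the centre of a facet. The extremal normal vector is $(1,-1,0,\ldots,0)$ for $n\le 5$ and $(n-1,-1,\ldots,-1)$ for $n\ge 6$. This confirms a conjecture of Brazitikos and Pandis. We start from the Fourier formula for the volume of sections and use Laplace's method to show that the second vector is extremal in high dimensions, for every $\ell_p^n$-ball with $0<p<2$. For the cross-polytope we then compute the Hessian of the volume at its critical points and settle all dimensions by explicit estimates.
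\end{abstract}

\maketitle

\section{Introduction}

For $0<p<2$, let $B_p^n=\{x\in\R^n:\sum|x_j|^p\le1\}$, so that $B_1^n$ is the cross-polytope. For $a\in\R^n\setminus\{0\}$ put
\[
A(a)=\frac{\vol_{n-1}(B_p^n\cap a^\perp)}{\vol_{n-1}(B_p^{n-1})}.
\]
We study the maximum of $A$ under the condition $a_1+\cdots+a_n=0$, which says that $a^\perp$ contains the diagonal direction $(1,\ldots,1)$. For $p=1$ this means that the section passes through the centre of a facet. All facets are equivalent under the symmetries of $B_1^n$.

The unrestricted problem is classical. Meyer and Pajor \cite{MP} proved that the coordinate sections of $B_1^n$ are the largest and the diagonal ones are the smallest, and Koldobsky \cite{K98} obtained this for all $0<p<2$. These results rest on the following formula. Let $Y$ be a random variable with density proportional to $e^{-|s|^p}$, and let $\varphi$ be its characteristic function. Then
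\begin{equation}\label{fourier}
A(a)=\frac{|a|\,V(a)}{V(e_1)},\qquad V(a)=\int_0^\infty\prod_{j=1}^n\varphi(a_jt)\,dt,
\end{equation}
where $|a|$ is the Euclidean norm. If $p=1$, then $\varphi(t)=(1+t^2)^{-1}$ and $V(e_1)=\pi/2$. The survey of Nayar and Tkocz \cite{NT} describes many related results.

The restricted problem was posed by Brazitikos and Pandis \cite{BP}, who found the smallest sections of $B_1^n$ through the centre of a facet. For the largest ones there are two natural candidates,
\[
u_n=(1,-1,0,\ldots,0)\qquad\text{and}\qquad w_n=(n-1,-1,\ldots,-1).
\]
The first is the direction of the largest central sections of the regular simplex, found by Webb \cite{W}. The second is normal to a facet of that simplex. For $p=1$ we have $A(u_n)=1/\sqrt2\approx0.7071$, while
\[
A(w_3)\approx0.6804,\quad A(w_4)\approx0.6901,\quad A(w_5)\approx0.7035,\quad A(w_6)\approx0.7163 .
\]
Brazitikos and Pandis conjectured that the maximizer is $u_n$ for $n<6$ and $w_n$ for $n\ge6$, see \cite[Sections 1.1 and 5]{BP}. Since the answer depends on the dimension, it cannot follow from the Schur convexity that solves the unrestricted problem. To our knowledge the conjecture has remained open. We prove it, together with the equality cases.

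\begin{theorem}\label{main}
Let $n\ge2$, and let $a\in\R^n\setminus\{0\}$ satisfy $\sum a_j=0$. Then
\[
\vol_{n-1}(B_1^n\cap a^\perp)\le\frac{2^{n-1}}{(n-1)!}\,M_n,
\]
where $M_n=1/\sqrt2$ for $n\le5$, and
\[
M_n=\sum_{j=0}^{n-2}\binom{2n-4-j}{n-2}\,2^{\,j+4-2n}\Big(1-\frac1n\Big)^{j+1/2}\qquad\text{for }n\ge6 .
\]
Equality holds if and only if, up to a permutation of the coordinates, $a$ is a multiple of $u_n$ when $n\le5$, and a multiple of $w_n$ when $n\ge6$.
\end{theorem}

Appending a zero coordinate to $a$ does not change $A(a)$. The equality cases, together with Theorem~\ref{large} below, therefore give the following.

\begin{corollary}
The sequence $M_n$ is strictly increasing for $n\ge5$, and
\[
M_n=1-\frac{2+o(1)}{\sqrt{\pi n}}\qquad\text{as }n\to\infty.
\]
\end{corollary}

In Section~\ref{sec:large} we reduce the problem to a maximization over a simplex and prove that $w_n$ is extremal for every $0<p<2$ once $n$ is large. Section~\ref{sec:main} treats $p=1$ in all dimensions. There we adapt the method by which Brazitikos and Pandis \cite[Section 3]{BP} reproved Webb's theorem: the Lagrange equations and homogeneity determine the Hessian at a critical point. We combine it with a log-concavity argument and the positivity of a Gram matrix. The remaining elementary estimates are collected in the Appendix.

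\section{Proof of the extremality for large $n$}\label{sec:large}

By a \emph{maximizer} we mean a vector at which $A$ is largest among the nonzero vectors with coordinate sum zero. Maximizers exist by continuity and homogeneity.

\begin{theorem}\label{large}
For every $0<p<2$ there is an $n_0(p)$ such that, for $n\ge n_0(p)$, every maximizer is a multiple of a permutation of $w_n$. Moreover,
\[
A(w_n)=1-\big(\E|G|^p+o(1)\big)\,n^{-p/2},
\]
where $G$ is a centred Gaussian variable with the same variance as $Y$.
\end{theorem}

We need two standard facts, see \cite{ENT} and \cite[Chapter 2]{K05}. First, $Y$ has the law of $\sqrt{2R}\,Z$, where $Z$ is standard Gaussian and $R$ is an independent, positive, nonconstant random variable with finite moments. Thus $\varphi(t)=\E e^{-Rt^2}$. Second,
\begin{equation}\label{tail}
c(1+t)^{-1-p}\le\varphi(t)\le C(1+t)^{-1-p}\qquad\text{for }t\ge0 .
\end{equation}
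In this section $c$ and $C$ denote positive constants that depend only on $p$.

Put $\omega=-\log\varphi$ and $r=\E R$. The function $s\mapsto\omega(\sqrt s)$ is increasing and strictly concave, and it has value $0$ and slope $r$ at the origin. This gives Koldobsky's comparison \cite{K98}:
\begin{equation}\label{schur}
V(a)<V(a')\quad\text{if $(a_j^2)$ is majorized by $(a_j'^{\,2})$ and is not a permutation of it.}
\end{equation}

Let $m=n-1$ and $\Delta_m=\{x\in\R^m:x_j\ge0,\ \sum x_j=1\}$.

\begin{lemma}\label{reduce}
For every $n\ge2$ and $0<p<2$, each maximizer is a multiple of a permutation of $(-1,x)$ for some $x\in\Delta_m$.
\end{lemma}

\begin{proof}
Write the maximizer as $a=(-1,x)$, with $|x_j|\le|x_1|\le1$ for all $j$. Then $\sum x_j=1$. If $|x|\ge1$, then $(a_j^2/|a|^2)$ is majorized by $(\frac12,\frac12,0,\ldots,0)$. By \eqref{schur}, $a$ is then a permutation of $u_n$, which has the required form.

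Suppose that $|x|<1$ and that some $x_j$ is negative. For $0\le\tau\le1$ let
\[
s(\tau)=(1-\tau)(x_1^2,\ldots,x_m^2)+\tau(|x|^2,0,\ldots,0).
\]
This vector majorizes $(x_j^2)$. The sum $\sum\sqrt{s_j(\tau)}$ exceeds $1$ at $\tau=0$ and is less than $1$ at $\tau=1$, so it equals $1$ for some $\tau\in(0,1)$. For this $\tau$, the vector $(-1,\sqrt{s_1(\tau)},\ldots,\sqrt{s_m(\tau)})$ has coordinate sum zero and norm $|a|$. By \eqref{schur} it gives a larger value of $A$, a contradiction.
\end{proof}

For $x\in\Delta_m$ write $\sigma=|x|^2$ and $S=\sum x_jY_j$, where the $Y_j$ are independent copies of $Y$. By \eqref{fourier} and Fourier inversion,
\begin{equation}\label{F}
F(x):=A(-1,x)=\sqrt{1+\sigma}\;W(x),\qquad W(x):=\frac{V(-1,x)}{V(e_1)}=\E e^{-|S|^p}.
\end{equation}
The vertices of $\Delta_m$ correspond to $u_n$, and its barycentre $\bar x$ corresponds to $w_n$.

\begin{proof}[Proof of Theorem~\ref{large}]
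Let $T=\sum x_j^2R_j$, with independent copies $R_j$ of $R$, and let $g=\E|\sqrt2Z|^p$. Since $S$ has the law of $\sqrt{2T}\,Z$, we have $\E|S|^p=g\,\E T^{p/2}$ and $\E|S|^{2p}\le C\sigma^p$. Hence
\begin{equation}\label{expand}
F(x)=1-g\,\E T^{p/2}+O(\sigma^p+\sigma).
\end{equation}
At $x=\bar x$ we have $\sigma=1/m$, and $mT\to r$ in $L_1$. This proves the asymptotic formula, because $\E|G|^p=gr^{p/2}$.

From now on let $x$ maximize $F$ on $\Delta_m$, with largest coordinate $x_1=y$. By \eqref{schur},
\[
F(x)\le\sqrt{1+\sigma}\;\E e^{-\sigma^{p/2}|Y|^p}=\frac{(1+\sigma)^{1/2}}{(1+\sigma^{p/2})^{1/p}}\le1-c\,\sigma^{p/2}.
\]
Comparing with $F(\bar x)$, we get $1/m\le\sigma\le C/m$. Then \eqref{expand} yields
\begin{equation}\label{upper}
\E(mT)^{p/2}\le r^{p/2}+o(1).
\end{equation}

We claim that $my^2\to0$. Suppose instead that $my^2\ge\eta>0$ along a subsequence. Let $T'$ be the sum of those terms of $T$ for which $x_j\le m^{-3/4}$. The other coordinates add up to at most $m^{3/4}\sigma=o(1)$. So, by the Cauchy--Schwarz inequality, $\E(mT')\ge(1-o(1))r$. The variance of $mT'$ is at most $Cm^{1/2}\sigma=o(1)$. As $mT\ge\eta R_1+mT'$ for large $m$, Fatou's lemma gives
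\[
\liminf\E(mT)^{p/2}\ge\E(\eta R+r)^{p/2}>r^{p/2}.
\]
This contradicts \eqref{upper} and proves the claim. Consequently, $K:=\sigma/y^2\to\infty$.

Put $\Pi(t)=\varphi(t)\prod_{j=1}^m\varphi(x_jt)$. We use Laplace's method to estimate
\[
J(v)=\int_0^\infty t^2\omega''(vt)\,\Pi(t)\,dt,\qquad 0\le v\le y .
\]
By the concavity of $\omega(\sqrt s)$,
\begin{equation}\label{Pi}
\varphi(t)\,e^{-r\sigma t^2}\le\Pi(t)\le\varphi(t)\,\varphi(yt)^K .
\end{equation}
Since $\omega''(0)=2r$, we may fix $\delta>0$ such that $\omega''\ge r$ on $[0,\delta]$. The derivatives of $\varphi$ are bounded, so \eqref{tail} gives $|\omega''(t)|\le C(1+t)^6$. For large $m$ we have $\delta/y\ge\sigma^{-1/2}\ge1$. By \eqref{tail} and \eqref{Pi}, the interval $[0,\delta/y]$ then contributes to $J(v)$ at least
\[
re^{-r}\int_0^{\sigma^{-1/2}}t^2\varphi(t)\,dt\ge c\,\sigma^{p/2-1}.
\]
The contribution of $[\delta/y,\infty)$ has absolute value at most
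\[
Cy^{p-2}\int_\delta^\infty s^{1-p}(1+s)^6\varphi(s)^K\,ds
\le C\sigma^{p/2-1}K^{1-p/2}\varphi(\delta)^{K-9}=o(\sigma^{p/2-1}).
\]
Thus $J(v)\to\infty$, uniformly for $v\in[0,y]$.

Finally, suppose that $x_i>x_j$ for some $i,j$. Differentiation under the integral sign gives
\[
(\partial_j-\partial_i)\log F(x)=\int_{x_j}^{x_i}\Big(\frac{J(v)}{V(-1,x)}-\frac1{1+\sigma}\Big)dv .
\]
As $V(-1,x)\le V(e_1)$, this is positive for large $m$. Moving a little mass from $x_i$ to $x_j$ would then increase $F$. Hence $x=\bar x$, and Lemma~\ref{reduce} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

From now on $p=1$. The case $n=2$ is trivial, so let $m=n-1\ge2$. We first show that $F$ can attain its maximum only at a vertex or at the barycentre of $\Delta_m$.

Suppose that it attains its maximum at some other point. Allowing a change of scale, we write the corresponding maximizer as
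\[
a=(a_0,\ldots,a_m)=(-b,x_1,\ldots,x_m),\qquad 0\le x_j<b=\sum_{i=1}^m x_i,
\]
where the $x_j$ are not all equal. Define
\[
\Pi(t)=\prod_{j=0}^m\frac1{1+a_j^2t^2},\qquad \phi_v(t)=\frac{2vt^2}{1+v^2t^2},
\]
\[
\psi(v)=\int_0^\infty\phi_v\,\Pi\,dt,\qquad H(v,w)=\int_0^\infty\phi_v\phi_w\,\Pi\,dt .
\]
At least three coordinates of $a$ are nonzero. Hence $V$ is twice continuously differentiable near $a$, and
\begin{equation}\label{derivs}
\partial_iV(a)=-\psi(a_i),\qquad\partial_i\partial_jV(a)=H(a_i,a_j)-\delta_{ij}\,\psi'(a_i).
\end{equation}
Put $\lambda=V(a)/|a|^2$ and $d_v=\lambda-\psi'(v)$. The function $|a|V(a)$ has a maximum at $a$ on the hyperplane $\sum a_j=0$. The first order condition says that, for some $\mu\in\R$,
\begin{equation}\label{first}
\psi(a_j)=\lambda a_j+\mu\qquad\text{for all }j.
\end{equation}
The second order condition says that
\begin{equation}\label{second}
Q(h):=\sum_{i,j}H(a_i,a_j)h_ih_j+\sum_id_{a_i}h_i^2-3\lambda\frac{\langle a,h\rangle^2}{|a|^2}\le0
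\qquad\text{whenever }\sum h_i=0 .
\end{equation}

\begin{lemma}\label{shape}
We have $\mu>0$ and, after a permutation, $a=(-b,y,z,\ldots,z)$ with $0<z<y$.
\end{lemma}

\begin{proof}
The ratio $\psi(v)/v$ is even and strictly decreasing in $|v|$. For a positive coordinate $x_j<b$, equation \eqref{first} therefore gives $\lambda+\mu/x_j>\lambda-\mu/b$. Thus $\mu>0$. Since $\psi(0)=0$, no coordinate vanishes.

Next, write
\[
\psi(e^\tau)=\int_{\R}\frac{e^{2s}\,\Pi(e^s)}{\cosh(\tau+s)}\,ds .
\]
The integrand is log-concave in $(\tau,s)$. By Pr\'ekopa's theorem \cite{P}, marginals of log-concave functions are log-concave, so $\log\psi(e^\tau)$ is concave. On the other hand, $\log(\lambda e^\tau+\mu)$ is strictly convex. The difference of these two functions has at most two zeros. Hence the $x_j$ take exactly two values $z<y$. The difference has negative derivative at its larger zero, which means that $d_y>0$. If $a_i=a_j=y$ for some $i\ne j$, then $Q(e_i-e_j)=2d_y>0$, contrary to \eqref{second}.
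\end{proof}

Let $k=m-1$ be the multiplicity of $z$, so that $b=y+kz$.

\begin{lemma}\label{saddle}
It is impossible that $k\ge4$ and $y\le b/2$.
\end{lemma}

\begin{proof}
We begin by computing $H$. We have the identities
\[
\partial_v\phi_v=\frac{\phi_v}{v}-\phi_v^2,\qquad
\phi_v\phi_w=\frac{2(v\phi_w-w\phi_v)}{v^2-w^2}.
\]
Integrate them against $\Pi$ and use \eqref{first}. For distinct $v,w\in\{-b,y,z\}$ we obtain
\begin{equation}\label{H}
H(v,v)=d_v+\frac\mu v,\qquad H(v,w)=\frac{2\mu}{v+w}.
\end{equation}
Since $\partial_iV$ is homogeneous of degree $-2$, we have $\sum_ja_j\partial_j\partial_iV=2(\lambda a_i+\mu)$. Let $v\in\{y,z\}$ have multiplicity $k_v$. Substituting \eqref{derivs} and \eqref{H}, we find
\begin{equation}\label{euler}
(k_v+1)\,d_v=3\lambda-2\mu\Big(\frac1{b-v}+\sum_{j=1}^m\frac{x_j}{v(v+x_j)}\Big).
\end{equation}

Now choose the scale so that $z=1$. Then $y=\rho>1$ and $b=k+\rho$, and the condition $y\le b/2$ reads $\rho\le k$. Put
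\begin{equation}\label{notation}
\begin{gathered}
D=(k+\rho)^2+\rho^2+k,\qquad\Gamma=\frac{2\rho(\rho+1)}k+\rho+1+2k,\\
\varepsilon=\frac{2\rho(\rho+1)}{k(k+\rho-1)},\qquad\kappa=\frac{2(k+1)}{(\rho+1)^2}.
\end{gathered}
\end{equation}
Note that $D=|a|^2$. Let $\nu=\frac{\mu(\rho-1)}{\rho(\rho+1)}>0$, and define $\xi$ by $2d_\rho=\nu\xi$. The two equations \eqref{euler} become
\begin{equation}\label{solved}
3\lambda=\nu\Big(\xi+\frac{\Gamma}{\rho-1}\Big),\qquad
(k+1)\,d_1=\nu\big(\xi-(k+1)(\rho+2)-\rho+1+\varepsilon\big).
\end{equation}

To bound $\xi$ from below, we use \eqref{H} to expand a square:
\[
0\le\int_0^\infty\Big(\frac{2\phi_\rho}{\rho+1}-\phi_1\Big)^2\Pi\,dt
=\frac{4d_\rho}{(\rho+1)^2}+d_1+\nu\,\frac{(\rho-1)(\rho+4)}{\rho+1}.
\]
Multiplying by $(k+1)/\nu$ and using \eqref{solved}, we get
\begin{equation}\label{gram}
(1+\kappa)\,\xi\ge3(\rho+1)\kappa+\rho-1-\varepsilon .
\end{equation}
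On the other hand, for $h=(0,1,-\frac1k,\ldots,-\frac1k)$, formula \eqref{H} gives
\[
Q(h)=2d_\rho+\frac{k+1}k\,d_1+\nu(\rho-1)-\frac{3\lambda(\rho-1)^2}D .
\]
By \eqref{solved}, $Q(h)/\nu$ equals
\begin{equation}\label{Q}
\Big(1+\frac1k-\frac{(\rho-1)^2}D\Big)\xi-3-\frac{2\rho+1-\varepsilon}k-\frac{(\rho-1)\Gamma}D .
\end{equation}
Theorem~\ref{estimates}(3) in the Appendix states that \eqref{gram} forces \eqref{Q} to be positive when $k\ge4$ and $1<\rho\le k$. This contradicts \eqref{second}.
\end{proof}

Return to the scale $b=1$. By Lemmas~\ref{shape} and~\ref{saddle}, the maximum of $F$ is attained at a point $(y,z,\ldots,z)$ with $0<z<y$, where either $k\le3$, or $k\ge4$ and $y>1/2$. Theorem~\ref{estimates}(2) shows that the value at such a point is smaller than $A(u_n)=1/\sqrt2$, or smaller than $A(w_{n'})$ for some $n'\le n$. We may append zeros to $w_{n'}$, so in both cases the point is not a maximum.

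This contradiction and Lemma~\ref{reduce} show that every maximizer is a multiple of a permutation of $u_n$ or $w_n$. By Theorem~\ref{estimates}(1), $A(w_n)<A(u_n)$ for $n=3,4,5$. For $n\ge6$ the maximum is at least $A(w_6)>A(u_n)$, so it is attained only at $w_n$. Its value is given by \eqref{centre} below, and $\vol_{n-1}(B_1^{n-1})=2^{n-1}/(n-1)!$. This proves Theorem~\ref{main}.\qed

\medskip
\noindent\emph{Remark.} The identities \eqref{H} are special to $p=1$. For other values of $p$ we have not determined the least possible $n_0(p)$, nor the maximizers in dimensions below it.

\section*{Appendix}

Let $p=1$. Denote by $F_m=A(w_{m+1})$ the value of $F$ at the barycentre of $\Delta_m$, and put
\[
f_k(y)=F(y,z,\ldots,z),\qquad z=\frac{1-y}k,\qquad\frac1{k+1}\le y<1,
\]
where $z$ is repeated $k$ times.

\begin{theorem}\label{estimates}
The following estimates hold.
\begin{enumerate}
\item We have $2F_m^2<1$ for $m=2,3,4$, while $2F_5^2>1.025$, $2F_6^2>1.059$ and $2F_8^2>1.116$.
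\item If $k\le3$, then $2f_k(y)^2<1$. If $k\ge4$ and $y\ge1/2$, then $f_k(y)<\max_{m\le k+1}F_m$.
\item Let $k\ge4$ and $1<\rho\le k$. With the notation \eqref{notation}, the expression \eqref{Q} is positive for every $\xi$ that satisfies \eqref{gram}.
\end{enumerate}
\end{theorem}

\subsection*{Proof of (1)}
By the residue theorem, $Y_1+\cdots+Y_m$ has the density
\[
e^{-|s|}\sum_{j=0}^{m-1}\binom{2m-2-j}{m-1}2^{\,j+1-2m}\frac{|s|^j}{j!}.
\]
Consequently, for $v,z>0$,
\begin{equation}\label{Pm}
\frac2\pi\int_0^\infty\frac{dt}{(1+v^2t^2)(1+z^2t^2)^m}
=\frac1v\,\E e^{-z|Y_1+\cdots+Y_m|/v}=\frac1v\,P_m\Big(\frac v{v+z}\Big),
\end{equation}
where
\[
P_m(\beta)=\sum_{j=0}^{m-1}\binom{2m-2-j}{m-1}2^{\,j+2-2m}\beta^{j+1}.
\]
In particular,
\begin{equation}\label{centre}
F_m=\sqrt{1+\frac1m}\;W_m,\qquad W_m=P_m\Big(\frac m{m+1}\Big).
\end{equation}
The next table, whose entries are truncated decimal expansions of rational numbers, proves (1).
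\[
\begin{array}{c|cccccc}
m&2&3&4&5&6&8\\\hline
W_m&0.5555&0.5976&0.6292&0.6538&0.6738&0.7045\\
2F_m^2&0.925&0.952&0.989&1.026&1.059&1.116
\end{array}
\]

\subsection*{Proof of (2) for $y\ge1/2$}
Put $s=\sqrt k\,z$ and
\[
q=y+s+ys=y+\frac{1-y^2}{\sqrt k}.
\]
Since $(1+z^2t^2)^k\ge1+s^2t^2$, we have
\[
W(y,z,\ldots,z)\le\frac2\pi\int_0^\infty\frac{dt}{(1+t^2)(1+y^2t^2)(1+s^2t^2)}
=\frac q{(1+y)(1+s)(y+s)}.
\]
Here $(1+s)(y+s)=q+s^2$. Also, $2(1+\sigma)=(1+y)^2+(k+2)s^2$. Therefore
\begin{equation}\label{bound}
2f_k(y)^2\le\frac{1+(k+2)s^2/(1+y)^2}{(1+s^2/q)^2}.
\end{equation}
The right-hand side is less than $1$ exactly when
\begin{equation}\label{cond}
(k+2)\,q<2(1+y)^2+\frac{(1-y^2)^2}{kq}.
\end{equation}
Note that $q\le1/\sqrt k+\sqrt k/4$. For $k=1,2$, the left side of \eqref{cond} is less than $4.25$, and the right side exceeds $4.5$. For $k=3$ we use $5/\sqrt3<2.89$ and $1/(3q)>0.32$. The right side minus the left side is then at least
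\[
0.32y^4+4.25y^2-y-0.57 .
\]
This polynomial equals $0.0125$ at $y=1/2$ and is increasing for $y\ge1/2$.

Now let $k\ge4$. Then $q\le y+(1-y^2)/2$, and hence
\[
7(1+y)^2-18q\ge(2y-1)(8y+2)\ge0 .
\]
Set $\theta=s^2/(1+y)^2$. We have $s^2/q\ge18\theta/7$ and $\theta\le1/(9k)$. So \eqref{bound} gives
\[
2f_k(y)^2\le\frac{1+(k+2)\theta}{1+36\theta/7}\le1+\Big(k-\frac{22}7\Big)\theta\le\frac{10}9-\frac{22}{63k}.
\]
This is less than $1.024$ for $k=4$, less than $1.053$ for $k=5,6$, and less than $1.112$ for all $k\ge7$. By (1), these numbers are smaller than $2F_5^2$, $2F_6^2$ and $2F_8^2$, respectively.

\subsection*{Proof of (2) for $y<1/2$}
Only $k=2$ and $k=3$ have to be considered. Busemann's theorem \cite{Bu} states that $a\mapsto|a|/\vol_{n-1}(L\cap a^\perp)$ is a norm for every origin-symmetric convex body $L$. By \eqref{F}, it follows that $1/W$ is convex on $\Delta_m$. It is also symmetric, so $W\le W_m$.

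If $k=2$, then $\sigma\le3/8$, and $2f_2(y)^2\le\frac{11}4W_3^2<0.99$.

Let $k=3$, and put
\[
N(y)=\frac1{W(y,z,z,z)},\qquad U(y)=\sqrt{2\big(1+y^2+(1-y)^2/3\big)} .
\]
Both functions are convex and nondecreasing on $[\frac14,\frac12]$, and we must show that $N>U$ there. Partial fractions and \eqref{Pm} give
\[
\frac1{N(y)}=\frac{P_3\big(\frac1{1+z}\big)-yP_3\big(\frac y{y+z}\big)}{1-y^2},\qquad
P_3(\beta)=\frac{3\beta+3\beta^2+2\beta^3}8 .
\]
With errors less than $10^{-5}$, we have
\[
\begin{array}{c|cccc}
y&1/4&1/3&2/5&1/2\\\hline
N(y)&1.58932&1.59649&1.61137&\\
U(y)&&1.58698&1.60000&1.63299
\end{array}
\]
On $[\frac14,\frac13]$ we get $N\ge N(\frac14)>U(\frac13)\ge U$. On $[\frac13,\frac25]$, the function $N$ lies above the extension of its chord over $[\frac14,\frac13]$, and this line exceeds $1.602$ at $\frac25$. On $[\frac25,\frac12]$, it lies above the extension of its chord over $[\frac13,\frac25]$, and this line exceeds $1.6335$ at $\frac12$. Each of the two lines is above $U$ at both ends of its interval. Since $U$ is convex, it is above $U$ throughout.

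\subsection*{Proof of (3)}
We first show that $\xi\ge\ell:=(2\rho+8)/3$. By \eqref{gram}, it suffices to check that
\begin{equation}\label{ell}
\kappa(7\rho+1)+\rho\ge11+3\varepsilon .
\end{equation}
The quantity $\varepsilon$ increases with $\rho$, so $\varepsilon\le2(k+1)/(2k-1)\le10/7$. Thus the right side of \eqref{ell} is less than $78/5$. If $\rho\ge4$, then $\kappa\ge2/(\rho+1)$, and the left side is at least $58/5+4=78/5$. If $1<\rho\le4$, then $\kappa\ge10/(\rho+1)^2$, and
\[
\frac{10(7\rho+1)}{(\rho+1)^2}+\rho-\frac{78}5=\frac{(4-\rho)(48\rho-5\rho^2-7)}{5(\rho+1)^2}\ge0 .
\]
This proves \eqref{ell}.

The coefficient of $\xi$ in \eqref{Q} is positive. Replacing $\xi$ by $\ell$ and dropping the term $\varepsilon/k$, we see that \eqref{Q} is at least
\begin{equation}\label{last}
(\rho-1)\Big(\frac23-\frac4{3k}\Big)+\frac{k+1}{3k}-\frac{\rho-1}D\big((\rho-1)\ell+\Gamma\big).
\end{equation}
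Since $\rho-1\le k-1$ and $k\ge4$, the first two terms add up to at least
\[
(\rho-1)\Big(\frac23-\frac{3k-5}{3k(k-1)}\Big)\ge\frac{17}{36}(\rho-1).
\]
Using $2/k\le1/2$ in the definition of $\Gamma$, we obtain
\[
17D-36\big((\rho-1)\ell+\Gamma\big)\ge17k^2+34k\rho-8\rho^2-55k-126\rho+60 .
\]
The right side is concave in $\rho$. At $\rho=1$ it equals $17k^2-21k-74$, and at $\rho=k$ it equals $43k^2-181k+60$. Both are positive for $k\ge4$. Hence \eqref{last} is positive, which completes the proof of Theorem~\ref{estimates}.\qed

\end{document}
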